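# Prym–Brill–Noether varieties of general $k$-gonal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the dimension of every Prym–Brill–Noether variety $V^r$ of a general étale double cover of a $k$-gonal curve, proving a conjecture of Jensen. In positive dimension, $V^r$ is irreducible for $r\le k-2$ and has exactly two components for $r\ge k-1$. We also find the singular locus of $V^r\smallsetminus V^{r+2}$ and count the points of $V^r$ when it is finite. This answers four questions of Jensen and Payne.

## 1. Introduction

We work over $\mathbb C$ and fix $k\ge3$ and $g\ge 2$. A *tower* is a sequence $\widetilde C\to C\to\mathbb P^1$, where $C$ is a smooth curve of genus $g$, the first map is a connected étale double cover, and the second has degree $k$. Towers form an irreducible family [BF]. Write $\sigma$ for the involution of $\widetilde C$, write $x\colon\widetilde C\to\mathbb P^1$ for the composite, and put $A=x^*\mathcal O(1)$. The Prym–Brill–Noether variety is
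$$V^r=\{L\in\operatorname{Pic}\widetilde C:\ \operatorname{Nm}L\cong\omega_C,\ \ h^0(L)\ge r+1,\ \ h^0(L)\equiv r+1 \bmod 2\}.$$

### Previous results

For a general double cover, $V^r$ has codimension $\binom{r+1}2$ in the Prym variety, by Welters and Bertram [We, Be]. For a general tower, Jensen and Payne [JP, §3] ask five questions. What is $\dim V^r$? Is $V^r\smallsetminus V^{r+2}$ smooth? Is $V^r$ irreducible? When $V^r$ is finite, how many points does it have, and what is the monodromy?

Put $\ell=\lceil k/2\rceil$. Len–Ulirsch [LU] and Creech–Len–Ritter–Wu [CLRW] showed that the codimension is at least $\binom{\ell+1}2+\ell(r-\ell)$ for $r>\ell$. The best previous result is due to Jensen [J, Theorem 1.3]. He determined the dimension for $r\le k-1$, and improved the bound to $(k-1)(r+1)/2$ for $k<r+1<\ell(\ell+1)$. These bounds grow roughly like $kr/2$. Jensen conjectured an exact formula, which grows like $(k-1)r$ [J, Conjecture 1.4]. For $k=3$ and $r=2$, Recillas's construction was known to give two components [Hö, §4.C].

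### The new result

Fix $r\ge1$ and put
$$N=g-1,\qquad n=r+1,\qquad m=\min(n,k),\qquad c_\alpha=(\alpha-1)n-\binom\alpha2 .$$
For $L\in V^r$, put $\alpha(L)=h^0(L)-h^0(L\otimes A^{-1})$. Let
$$\Delta=\{(i,j):1\le i\le j\le r,\ j-i\le k-2\}.$$
This truncated shifted staircase has $c_m$ boxes. A *standard filling* is a bijection $\Delta\to\{1,\dots,c_m\}$ that increases in $i$ and in $j$. Put
$$\nu=2^{\#\{(i,j)\in\Delta\,:\,0<j-i<k-2\}}\cdot\#\{\text{standard fillings of }\Delta\}.$$

**Theorem.** *For a general tower, the following hold.*

1. *$V^r$ is empty if $c_m>g-1$. Otherwise it is nonempty of pure dimension $g-1-c_m$. In particular, its codimension is $(k-1)(r+1)-\binom k2$ when $r\ge k-1$.*
2. *The variety $V^r$ is smooth at $L\in V^r\smallsetminus V^{r+2}$ if and only if $\alpha(L)=m$. For $r=k-1$ and $\dim V^r>0$, the variety $V^r\smallsetminus V^{r+2}$ is singular.*
3. *If $\dim V^r>0$, then $V^r$ is irreducible for $r\le k-2$ and has exactly two irreducible components for $r\ge k-1$.*
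4. *If $\dim V^r=0$, then $V^r$ has $\nu$ points for $r\le k-2$ and $2\nu$ points for $r\ge k-1$.*

Part (1) proves Jensen's conjecture. As an example of (4), if $k=4$, $r\ge3$ and $g=3r-2$, then $V^r$ has $4^{r-1}$ points. We do not settle the monodromy question, or Jensen's finer conjecture on all splitting strata [J, Conjecture 1.5].

### Method

The guiding idea is that of Cook-Powell–Jensen [CJ], found independently by H. Larson [La]. One pushes line bundles forward to $\mathbb P^1$, matches components with maximal splitting types, and detects them by tableaux on a chain with torsion conditions. For towers the pushforward is an orthogonal bundle, as Jensen observed [J]. For $r\ge k-1$ the maximal type has two orientations, and these account for the two components.

We replace splitting strata by spaces of Lagrangian subbundles (§2). These are smooth as soon as a Petri map kills no element of square zero. We verify this by splitting one sheet off the tower (§5) and degenerating the rest to a chain of genus two curves (§§3–4). The permutations used on the chain follow [LLV, Pf]. Prym–Brill–Noether loci of ramified double covers, without a gonality condition, are studied in [Bu].

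We use the following facts, valid for every connected étale double cover.

* **(F1)** Every component of $V^r$ has dimension at least $N-\binom n2$. The variety is nonempty if this number is nonnegative, and connected if it is positive [We, Be, De].
* **(F2)** $V^r$ has a scheme structure whose tangent space at $L\notin V^{r+2}$ is the annihilator of the image of $\wedge^2H^0(L)\to H^0(\omega_{\widetilde C})^-$, $s\wedge s'\mapsto s\,\sigma s'-s'\,\sigma s$. If $\dim V^r=N-\binom n2$, this scheme is Cohen–Macaulay. If moreover that dimension is zero, its length is $2^{\binom r2}N!\prod_{i=1}^r\frac{(i-1)!}{(2i-1)!}$ [We, DP].

For $r\le k-2$ this length equals $\nu$, by the shifted hook formula.

## 2. Reduction to Lagrangian subbundles

From now on, $c=c_k=(k-1)n-\binom k2$. Since $c_{\alpha+1}-c_\alpha=n-\alpha$, we have $c=c_m$ when $n\ge k-1$.

### The orthogonal bundle

If $\operatorname{Nm}L\cong\omega_C$, then $L\otimes\sigma^*L\cong\omega_{\widetilde C}$. By duality for $x$, the pairing $(s,s')=\operatorname{Tr}(s\,\sigma s')$ is a nondegenerate symmetric form on $E=x_*L$ with values in $\omega_{\mathbb P^1}$. So $V=E(1)$ is an orthogonal bundle of rank $2k$. By Grothendieck's classification [Gr], it is a sum of two Lagrangian subbundles:
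$$V=F\oplus F^\vee,\qquad F=\bigoplus_{i=1}^k\mathcal O(a_i),\quad a_i\ge0.$$
Then $h^0(L)=\sum a_i$, and $\alpha(L)$ is the rank of $V^+=\bigoplus_{a_i>0}\mathcal O(a_i)$. The global sections of $E$ generate $V^+(-1)$.

Let $P$ be the component of $\operatorname{Nm}^{-1}(\omega_C)$ on which $h^0\equiv n \bmod 2$. It has dimension $N$ and tangent space $H^1(\mathcal O_{\widetilde C})^-$. Identify $\wedge^2V$ with $\mathfrak{so}(V)$ by $(s\wedge s')(v)=(s',v)s-(s,v)s'$. Anti-invariant functions act on $V$ by skew endomorphisms, and this induces the Kodaira–Spencer map $T_LP\to H^1(\wedge^2V)$. Up to a scalar, its Serre dual is
$$\mu\colon H^0(\wedge^2E)\to H^0(\omega_{\widetilde C})^-,\qquad\text{locally}\quad s\wedge s'\mapsto s\,\sigma s'-s'\,\sigma s .$$
Consider the following condition on a tower.

> **(SZ)** For every $L$ with canonical norm, if $\varphi\in H^0(\wedge^2E)$ satisfies $\mu(\varphi)=0$ and has square zero as a twisted endomorphism, then $\varphi=0$.

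This condition is open in families, because the offending pairs $(L,[\varphi])$ form a proper scheme over the base.

We also use a standard fact from deformation theory. An isotropic subbundle is a section of a bundle of isotropic Grassmannians, and its normal bundle is a quotient of $\wedge^2V$. If $T_LP$ surjects onto $H^1$ of that normal bundle, then the space of pairs ($L$, subbundle) is smooth over the base of the family at that point. Indeed, any obstruction to lifting the subbundle can be cancelled by changing the lift of $L$.

### The spaces $K^\pm$

Choose one point from each $\sigma$-orbit in an unramified fibre of $x$. For every $L$ this gives a Lagrangian subspace in one fibre of $V$. So the two families of Lagrangians can be labelled $\pm$ over all of $P$.

Let $K^\pm$ be the Kontsevich space of pairs consisting of $L\in P$ and a genus zero stable map to the Lagrangian Grassmann bundle $\mathrm{OG}^\pm(V)$. We require the map to have degree one over $\mathbb P^1$, and the tautological subbundle to have degree $n$ on it. Put $K=K^+\sqcup K^-$. It is proper over $P$.

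**Lemma 2.1.** *The image of $K$ lies in $V^r$. If $h^0(L)=n$ and $\alpha=\alpha(L)$, then the fibre of $K$ over $L$ is the set of Lagrangians in a quadratic space of dimension $2(k-\alpha)$. In a family of towers satisfying (SZ), $K$ is smooth over the base, of relative dimension $N-c$.*

*Proof.* The tautological subbundle has negative degree on nonconstant vertical curves. So the horizontal component of a stable map gives a Lagrangian subbundle $F'$ of degree at least $n$, and
$$h^0(L)\ge\chi(F'(-1))=\deg F'\ge n.$$
If $h^0(L)=n$, there are no vertical components, and $F'(-1)$ contains every section of $E$. Then $F'/V^+$ is a Lagrangian of degree zero in the trivial bundle $(V^+)^\perp/V^+$, hence is constant. Conversely, every constant Lagrangian gives a point of $K$.

The normal bundle of $F'$ is $\wedge^2F'^\vee$. The vertical tangent bundle is globally generated on each fibre, so vertical trees contribute nothing to $H^1$. Thus the obstruction space is $H^1(\wedge^2F'^\vee)$. Its dual $H^0((\wedge^2F')(-2))\subset H^0(\wedge^2E)$ consists of elements of square zero. By (SZ), $T_LP$ surjects onto the obstruction space. Riemann–Roch gives the relative dimension $N+\binom k2-(k-1)n$. ∎

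The fibre in Lemma 2.1 has dimension $\binom{k-\alpha}2$. It is a single point if $\alpha=k$. It consists of one point of each of $K^+$ and $K^-$ if $\alpha=k-1$.

Call a component of $K$ *big* if its image in $P$ has dimension $N-c$. Sections 3–5 prove the following.

**Proposition 2.2.** *There is a tower satisfying (SZ) such that, for every $n\ge k-1$:*

* **(G1)** *each of $K^+$ and $K^-$ has exactly one big component if $N>c$, and exactly $\nu$ if $N=c$;*
* **(G2)** *every big component contains a point with $h^0(L)=n$ and $\alpha(L)=m$.*

These properties pass to the general tower. Where (SZ) holds, $K$ is smooth and proper over the base, so its components form a finite étale cover of the base. Bigness is detected by the top self-intersection of an ample class pulled back from $P$, so it is locally constant. The conditions in (G2) are open on $K$.

### Proof of the Theorem from Proposition 2.2

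*Upper bound.* By Lemma 2.1,
$$\operatorname{codim}_P\{L: h^0(L)=n,\ \alpha(L)=\alpha\}\ \ge\ c+\binom{k-\alpha}2\ \ge\ c_m. \tag{1}$$
Here $\alpha\le m$, and the second inequality is an equality for $\alpha=m$. Replacing $n$ by $n+1$ increases $c_m$ by $\min(n,k-1)\geq 2$. Hence $V^r$ has codimension at least $c_m$, and $V^{r+2}$ has codimension at least $c_m+4$.

*Tangent spaces.* Suppose $h^0(L)=n$. The image of $\wedge^2H^0(E)$ in $H^0(\wedge^2E)$ is $H^0((\wedge^2V^+)(-2))$. This space has dimension $\sum(a_i+a_j-1)=c_{\alpha(L)}$, where the sum is over $i<j$ with $a_i,a_j>0$. By (SZ), $\mu$ is injective on it. So (F2) gives
$$\dim T_LV^r=N-c_{\alpha(L)}. \tag{2}$$
Note that $c_\alpha<c_m$ for $\alpha<m$.

*Parts (1), (3), (4) for $n\le k-2$.* Part (1) follows from the upper bound and (F1). By (F2), the scheme $V^r$ is Cohen–Macaulay. By (1), the locus where $\alpha<n$ has codimension at least $k-n\ge2$ in $V^r\smallsetminus V^{r+2}$. So by (2), $V^r$ is regular in codimension one, hence normal. Now (F1) gives part (3), and (F2) gives part (4).

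*Parts (1), (3), (4) for $n\ge k-1$.* Let $F_0$ be the balanced bundle of rank $k$ and degree $n$. Orient $F_0\oplus F_0^\vee$ so that $F_0$ lies in the family $\pm$. This defines a point of the smooth stack of $\mathrm{SO}_{2k}$-bundles on $\mathbb P^1$, of codimension $h^1(\wedge^2F_0^\vee)=c$. Let $X^\pm\subset P$ be the preimage of its closure. Every component of $X^\pm$ has codimension at most $c$. By properness of stable maps, $X^\pm$ lies in the image of $K^\pm$. So each component of $X^\pm$ is the image of a big component of $K^\pm$.

We claim that $V^r=X^+\cup X^-$. Given $V=F\oplus F^\vee$, first deform $F$ to a balanced bundle. If its degree is at least $n+2$, then all $a_i\ge1$. In that case deform the isotropic summand $\mathcal O(a_1)\oplus\mathcal O(-a_2)$ to $\mathcal O(a_1-1)\oplus\mathcal O(1-a_2)$, together with its dual. This lowers $\sum a_i$ by two. Repeating these steps leads to $F_0\oplus F_0^\vee$, which proves the claim.

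Thus $V^r$ is the union of the images of the big components. If $n\ge k$, then (G2) and Lemma 2.1 show that distinct big components of $K$ have distinct images. If $n=k-1$, they show that the components of $V^r$ correspond bijectively to the big components of $K^+$. Now (G1) gives parts (1), (3) and (4).

*Part (2).* If $\alpha(L)=m$, then $V^r$ is smooth at $L$ by (2). Suppose $\alpha(L)<m$. For $n<k$ the scheme $V^r$ is Cohen–Macaulay and generically reduced, hence reduced, and (2) shows that $L$ is a singular point. For $n\ge k$ some $a_i$ is zero, so $F$ can be chosen in either family. Then $L\in X^+\cap X^-$ lies on two components.

Finally, let $n=k$ and $\dim V^r>0$. Then $V^r$ is connected and Cohen–Macaulay. By Hartshorne's connectedness theorem its two components meet in codimension one. They therefore meet outside $V^{r+2}$. ∎

## 3. Double covers ramified at two points

Put $h=2k-2$. A *model* is a smooth curve $Y$ of genus $2N$ with an involution $\sigma$ having exactly two fixed points $p,q$, and a $\sigma$-invariant function $x$ with divisor $h(p-q)$. Put
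$$P(Y)=\{L:\operatorname{Nm}L\cong\omega_{Y/\sigma}(p+q)\},\qquad W=\{L\in P(Y):h^0(L(-p-q))\ge r\}.$$
The variety $P(Y)$ is a torsor under an abelian variety of dimension $N$ [Mu].

Let $\Gamma$ be the group of $h$-th roots of unity, acting on the line with coordinate $z=x^{1/h}$. The function $x$ lifts to a finite flat map $Y\to[\mathbb P^1_z/\Gamma]$, which is étale over $0$ and $\infty$. The pushforward of $L\in P(Y)$ is a $\Gamma$-equivariant bundle $\mathcal V$ of rank $h$ on the $z$-line. Its invariant rational sections are the rational sections of $L$, and their orders at $0,\infty$ are their orders at $p,q$. Since $L\otimes\sigma^*L\cong\omega_Y(p+q)$, the form $\operatorname{Tr}(s\,\sigma s')/(dx/x)$ makes $\mathcal V$ orthogonal. Define $\mu$ on $\wedge^2\mathcal V$ by the same formula as before.

In §§3–4, sections, subbundles and cohomology classes are $\Gamma$-invariant, and **degrees are measured on the $z$-line**.

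Let $b_1<b_2<\cdots$ be the positive integers congruent modulo $h$ to one of $1,\dots,k-2$. In particular, $b_{k-1}=h+1$.

**Proposition 3.1.** *There is a model $Y$ with the following properties for all $r\ge k-2$.*

* **(a)** *For every $L\in P(Y)$, the map $\mu$ is injective on sections of $\wedge^2\mathcal V$ that vanish at $0$.*
* **(b)** *$\dim W\le N-c$. If $N=c$, then $W$ has exactly $\nu$ points. If $N>c$, then $W$ has exactly one component of dimension $N-c$.*
* **(c)** *Each component of dimension $N-c$ contains an $L$ for which the sections of $L$ vanishing at $p$ and $q$ have orders exactly $b_1,\dots,b_r$ at $p$.*

### Weights and permutations

An eigenline in the fibre of $\mathcal V$ at $0$ has *weight* $i\in\mathbb Z/h$ if it is spanned by the leading coefficient of a rational section of order $i$. At $\infty$ we use order $-i$ instead. In both fibres each weight occurs once, and weight $i$ pairs only with weight $-i$.

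Equivariant bundles on $\mathbb P^1$ split into equivariant line bundles. So $H^0(Y\smallsetminus\{p,q\},L)$ has a basis $(f_i)_{i\in\mathbb Z}$ with
$$f_{i+h}=xf_i,\qquad \operatorname{ord}_pf_i=i,\qquad\operatorname{ord}_qf_i=-\tau(i).$$
Here $\tau$ is a permutation of $\mathbb Z$ with $\tau(i+h)=\tau(i)+h$. We have $\mathcal V=\bigoplus_{i \bmod h}\mathcal V_i$, where $\mathcal V_i$ is generically spanned by $f_i$ and has degree $i-\tau(i)$. The permutation is determined by
$$h^0(L(-ap+bq))=\#\{i\ge a:\tau(i)\le b\}. \tag{3}$$

For each *letter* $a\in\{1,\dots,k-1\}$, let $\tau_a$ be the involution of $\mathbb Z$ consisting of the following exchanges and their translates by $h\mathbb Z$:
$$\tau_1:\ -1\leftrightarrow1,\qquad\tau_{k-1}:\ k-2\leftrightarrow k,$$
$$\tau_a:\ a-1\leftrightarrow a\ \text{ and }\ -a\leftrightarrow1-a\qquad(1<a<k-1).$$
We call $1$ and $k-1$ the *end letters*, and the others *middle letters*. An integer $i$ is *lowered* by $\tau_a$ if $\tau_a(i)<i$.

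### The building block

**Lemma 3.2.** *There is a model of genus two on which $\tau$ is the identity except at finitely many "special" points of $P(Y)$. At each special point, $\tau=\tau_a$ for some letter $a$. Each end letter occurs at exactly one point, and each middle letter at exactly two.*

*Proof.* Take an elliptic curve with origin $\bar q$ and a point $\varepsilon$ of order $h$, and put $\bar p=2\varepsilon$. Let $\pi\colon Y\to Y/\sigma$ be its double cover branched at $\bar p+\bar q$ and defined by $\mathcal O(\varepsilon)$. Then $\omega_Y=\mathcal O(p+q)=\pi^*\mathcal O(\varepsilon)$. Since $\pi^*$ is injective on Jacobians, $p-q\sim\pi^*(\varepsilon-\bar q)$ has order exactly $h$. Let $x$ be the pullback of a function with divisor $(k-1)(\bar p-\bar q)$.

For $a\in\mathbb Z$, let $D_a$ be the set of $L\in P(Y)$ of the form $\mathcal O(y+ap+(1-a)q)$ with $y\in Y$. The norm condition says that $\pi(y)=2(1-a)\varepsilon$. So $D_a$ has one point if $a\equiv0,1\bmod k-1$, and two points otherwise.

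Let $\iota$ be the hyperelliptic involution. Since $\sigma^*L\cong\omega_Y(p+q)\otimes L^{-1}$, the pairs $(a,y)$ and $(1-a,\sigma\iota y)$ give the same $L$. Conversely, suppose $(a,y)$ and $(b,y')$ give the same $L$. Then the class of $y-y'$ is $\sigma$-invariant, so $y+\sigma y'\sim y'+\sigma y$. These two divisors are either equal or canonical. Since $\iota p=q$, this forces $y'=y$ or $y'=\sigma\iota y$. Hence $b\equiv a$ or $b\equiv1-a \bmod h$. In particular $D_1,\dots,D_{k-1}$ are disjoint, and every $D_b$ is one of them.

By Riemann–Roch, $h^0(L(-ap+bq))=\max(0,b-a+1)$, except that it is larger by one in two cases:

* $b=a-1$ and $L\in D_a$;
* $L\cong\omega_Y(ip-iq)$, and $(a,b)$ is $(i,i)$ or $(i+1,i-1)$.

In the second case, taking norms shows that $k-1$ divides $i$. The two bundles that arise are the points of $D_1$ and $D_{k-1}$. Comparing with (3) gives $\tau=\tau_a$ on $D_a$ for $1\le a\le k-1$, and $\tau=\mathrm{id}$ elsewhere. ∎

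We call this model the *block*. Points that are not special are *ordinary*.

**Lemma 3.3.** *The block has property (a).*

*Proof.* The sections in question are spanned by the $f_i\wedge f_j$ with $i\not\equiv j\bmod h$, $i+j\ge1$ and $\tau(i)+\tau(j)\le0$. One index, say $i$, must be lowered. Inspecting $\tau_a$ then gives $j=1-i$. The lowered residues are $a$ and $1-a$ for a middle letter, and there is only one for an end letter. Since $f_{i+h}\wedge f_{j-h}=f_i\wedge f_j$, the space is zero or is spanned by a single $f_i\wedge f_{1-i}$.

The section $f_i\,\sigma f_{1-i}$ of $\omega_Y(p+q)$ has order exactly one at $p$. In a local coordinate with $\sigma u=-u$, its leading term is a nonzero multiple of $du$. So its anti-invariant part is nonzero, which means $\mu(f_i\wedge f_{1-i})\neq0$. ∎

A *state* is a subset $B\subset\mathbb Z/h$ consisting of exactly one of $\pm i$ for each $1\le i\le k-2$. We identify $B$ with its preimage in $\mathbb Z$. In the fibre of $\mathcal V$ at $0$ or $\infty$, invariant isotropic subspaces have dimension at most $k-2$. Those of dimension $k-2$ correspond to states, through their sets of weights.

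A letter $a$ is *allowed* at $B$ if $B$ contains every integer lowered by $\tau_a$. In that case $\tau_aB$ is a state, and $\tau_a\colon B\to\tau_aB$ is increasing and raises no element.

**Lemma 3.4.** *On the block, a subbundle $U\subset\mathcal V$ has degree at most $0$ if $L$ is ordinary, and at most $2$ if $L$ is special. The isotropic subbundles of rank $k-2$ attaining the bound are exactly the sums $\bigoplus_{i\in B}\mathcal V_i$, where $B$ is a state at which the letter of $L$, if any, is allowed. Such a subbundle has state $B$ at $0$ and state $\tau B$ at $\infty$.*

*Proof.* The bound is the total degree of the positive summands. A subbundle attaining it contains the positive summands and lies in the sum of the nonnegative ones. Modulo the positive summands it is a constant subbundle of a trivial bundle with distinct weights. So it is a sum of certain $\mathcal V_i$. On the sum of the nonnegative summands, the form kills the positive ones and is constant on the rest. Hence isotropy can be tested at $0$. ∎

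### Words

Let $r\ge k-2$, so that
$$c=(k-1)(r-k+2)+\binom{k-1}2.$$
Put $B_+=\{1,\dots,k-2\}$ and $B_-=-B_+$. A word of $c$ letters is *admissible* if, starting from $B_+$, each letter is allowed in turn and the final state is $B_-$.

Admissible words correspond to standard fillings of $\Delta$. To see this, place a particle at site $i\in\{1,\dots,k-2\}$ when $i\in B$. Letter $k-1$ creates a particle at the vacant site $k-2$. A middle letter $a$ moves a particle from site $a$ to the vacant site $a-1$. Letter $1$ removes a particle from site $1$.

We start with all sites full and end with all sites empty. The initial particles use $\binom{k-1}2$ letters, and each new particle uses $k-1$. So there are $r$ particles in all, and we number them in order of removal. In box $(i,j)$, record the time at which particle $j$ uses letter $j-i+1$. Increase in $i$ says that each particle makes its moves in order. Increase in $j$ says that it enters a site only after its predecessor has left. This gives the bijection.

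### The chain

Glue $N$ blocks $Y_1,\dots,Y_N$ by identifying $q_j$ with $p_{j+1}$. At each node choose coordinates with $u^h=1/x_j$ and $v^h=x_{j+1}$, and smooth the node by $uv=t$. Smooth the corresponding chain of $z$-lines by $z_{j+1}=tz_j$. We obtain families $\mathcal Y$ and $\mathcal Z$ over $S=\operatorname{Spec}\mathbb C[[t]]$ and a finite flat map $\mathcal Y\to[\mathcal Z/\Gamma]$. The involution extends by $(u,v)\mapsto(-u,-v)$.

Let $Y$ be the geometric generic fibre. It is a model over $\overline{\mathbb C((t))}\cong\mathbb C$. We show that it satisfies Proposition 3.1.

The chain is of compact type. So $P(Y)$ extends to a smooth proper family over $S$ with special fibre $P_0=\prod_jP(Y_j)$. The construction of $\mathcal V$ extends to $\mathcal Z$, and weights agree across the nodes.

**Proof of (a).** Suppose a section $\varphi$ on the special fibre vanishes at $0$ and satisfies $\mu(\varphi)=0$. By Lemma 3.3 it vanishes on the first line. It then vanishes at the point $0$ of the second line, hence on that line, and so on. So $\varphi=0$. A counterexample on $Y$ would, after base change and rescaling, specialize to one on the special fibre. This proves (a).

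The dualizing sheaf of the fibres of $\mathcal Z$ is $\mathcal O(-0-\infty)$. By Serre duality, the Kodaira–Spencer map is therefore onto $H^1(\wedge^2\mathcal V)$, on both fibres.

**Cells.** A *cell* $w$ is a choice of $c$ blocks and of a special point on each, such that the letters spell an admissible word. Let $T_w\subset P_0$ be the locus with these $c$ coordinates and with all other coordinates ordinary. It is irreducible of dimension $N-c$. If $N=c$, there are exactly $\nu$ cells, by Lemma 3.2.

**Specializing points of $W$.** Let $L\in W$ and $r'=h^0(L(-p-q))\ge r$. These $r'$ sections generically span a subbundle $U\subset\mathcal V$, say of rank $\rho$. Their pairings are regular functions vanishing at $0$. So $U$ is isotropic, and $\rho\le k-2$.

Split $U$ into line bundles. Suppose a summand has weight $i$ at $0$ and weight $-j$ at $\infty$, where $1\le i,j\le h$. Its degree is then $i+j+he$ for some integer $e$, and it has $\max(0,e+1)$ independent sections vanishing at both ends. Each $e$ is nonnegative, since such sections span $U$ generically. The $i$'s of different summands are distinct, and so are the $j$'s. Therefore
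$$\deg U\ \ge\ \rho(\rho+1)+h(r'-\rho)\ \ge\ 2c. \tag{4}$$
The middle term is strictly decreasing in $\rho$ for $\rho\le k-2$. So $\deg U=2c$ forces $r'=r$ and $\rho=k-2$, with states $B_+$ at $0$ and $B_-$ at $\infty$.

After a finite base change, $L$ specializes to a point $L_0\in P_0$, and $U$ induces subbundles $U_j$ on the lines of the special fibre. View $U$ as a rational section of a Grassmann bundle over the normal surface $\mathcal Z$, and take the closure of its graph. The tautological bundle has negative degree on every exceptional curve. Together with Lemma 3.4, this gives
$$\deg U\ \le\ \sum_j\deg U_j\ \le\ 2\cdot\#\{\text{special coordinates of }L_0\}. \tag{5}$$
If the first inequality is an equality, there are no exceptional curves, and $U$ extends as a subbundle.

So $L_0$ has at least $c$ special coordinates. This proves $\dim W\le N-c$. If $L_0$ has exactly $c$, then equality holds throughout (4) and (5). The states of the $U_j$ then match at the nodes, and Lemma 3.4 shows that $L_0$ lies in some $T_w$.

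**Lifting cells.** Let $M\to S$ parametrize pairs $(L,U)$, where $U$ is an isotropic subbundle of rank $k-2$ and total degree $2c$, with states $B_+$ at $0$ and $B_-$ at $\infty$. Since the Kodaira–Spencer map is surjective, $M$ is smooth over $S$. The count of sections used for (4) shows that its generic fibre maps into $W$.

Consider the open part of the special fibre $M_0$ where at most $c$ coordinates are special. By Lemma 3.4 it maps bijectively onto $\bigsqcup_w T_w$, and the subbundles vary algebraically over each $T_w$. So each $T_w$ lifts to an irreducible open subset of $M_0$, lying in a unique connected component $M_w$ of $M$.

By Hensel's lemma, $M_w$ has a section. Its geometric generic fibre is therefore irreducible, of dimension $N-c$. Let $Z_w\subset W$ be the closure of its image. The limit of $Z_w$ contains $T_w$, so $Z_w$ is a component of $W$ of dimension $N-c$.

Conversely, let $Z$ be a component of $W$ of dimension $N-c$. Its limit has the same dimension, so contains a point $L_0$ with exactly $c$ special coordinates. Choose $L\in Z$ specializing to $L_0$ and lying on no other component. By the equality case above, $(L,U)$ is a point of some $M_w$. Hence $Z=Z_w$.

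If $N=c$, the $Z_w$ are points with distinct limits, so $W$ has exactly $\nu$ points. For $N>c$, we show in §4 that all the $Z_w$ coincide.

**Proof of (c).** Let $L\in Z_w$ specialize to a point of $T_w$. Then $h^0(L(-p-q))=r$, and all orders of these sections at $p$ lie in $B_+$. It suffices to show that $h^0(L(-b_{r+1}p-q))=0$.

Extend $(b_i)$ to an increasing enumeration of $B_+$ by $\mathbb Z$. The letters of $w$ compose to an increasing bijection from $B_+$ to $B_-=B_+-(k-1)$. So this bijection has the form $b_i\mapsto b_{i-d}-(k-1)$. Summing the displacements over one period gives $dh+(k-1)(k-2)=2c$, so $d=r-k+2$. Let $\beta_j$ be the image of $\beta_0=b_{r+1}$ after the first $j$ blocks. Then $\beta_N=b_{k-1}-(k-1)=k$.

Let $L_j$ be the $j$-th coordinate of the limit of $L$. By (3),
$$h^0\big(Y_j,\ L_j(-\beta_{j-1}p_j+(\beta_j-1)q_j)\big)=0.$$
Indeed, an integer $i\ge\beta_{j-1}$ with $\tau(i)<\beta_j$ would be lowered. It would then lie in the current state, on which $\tau$ is increasing, and this is a contradiction.

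Twisting by components of the chain gives a limit of $L(-\beta_0p+(\beta_N-1)q)$ whose restriction to $Y_j$ is $L_j(-\beta_{j-1}p_j+\beta_jq_j)$, with $\beta_N-1$ in place of $\beta_N$ on the last block. A section of this limit vanishes on $Y_N$, then on $Y_{N-1}$, and so on. By semicontinuity, $h^0(L(-b_{r+1}p+(k-1)q))=0$. This proves (c).

## 4. Connecting the cells

Let $N>c$. We complete the proof of Proposition 3.1 by showing that all the $M_w$ coincide.

Say that two cells $w,w'$ differ by a *move* if $w'$ is obtained from $w$ as follows. A letter $a$ is taken from block $j$ and placed, at any of its special points, on an unused block $j'>j$. We require $|a-b|\ge2$ for every letter $b$ strictly between the two blocks.

Moves and their inverses connect all cells. Since there is an unused block, sliding letters changes their positions and special points arbitrarily. Any two standard fillings are connected by exchanging consecutive entries in incomparable boxes. Such boxes have letters differing by at least two, so each exchange can be realized by a move.

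It remains to prove $M_w=M_{w'}$ for a single move. Choose $L_0\in P_0$ with the special coordinates of both cells, and with all other coordinates ordinary. Let $B_i$ and $B_i'$ be the states of $w$ and $w'$ after block $i$. For $j\le i<j'$, the letter $a$ is allowed at $B'_i$, and $B_i=\tau_aB'_i$.

**Bridges.** Fix $i$ with $j\le i<j'$. Insert a new line, with coordinate $z$, at the node after block $i$. The pullback of $\mathcal V$ to this line is trivial. Choose a weight basis with $(e_l,e_{-l})=1$. For $\gamma\ne0$, define the *bridge* to be the subbundle spanned by the $e_l$ with $l\in B_i\cap B_i'$, together with
$$\begin{cases}e_{a-1}+\gamma z\,e_a\ \text{ and }\ e_{-a}-\gamma z\,e_{1-a},&a\text{ a middle letter},\\[2pt] e_{o-1}+\gamma z\,e_o-\tfrac12\gamma^2z^2e_{o+1},&a\text{ an end letter}.\end{cases}\tag{6}$$
Here $o=0$ if $a=1$, and $o=k-1$ if $a=k-1$. The bridge is isotropic of degree $-2$, with state $B_i$ at $0$ and state $B'_i$ at $\infty$. Up to rescaling $z$, it does not depend on $\gamma$.

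Let $U^{(i)}$ be the subbundle on the lengthened chain that follows $w$ on blocks $\le i$, is the bridge on the new line, and follows $w'$ on blocks $>i$. On each block we use the subbundle of Lemma 3.4. The total degree is $2(c+1)-2=2c$.

Smooth the lengthened chain over $S'=\operatorname{Spec}\mathbb C[[t',t'']]$ by
$$z=t'z_i,\qquad z_{i+1}=t''z,\qquad t=t't''.$$
Away from the origin of $S'$, this family is the pullback of $\mathcal Z$. Inserting the line does not change $H^1(\wedge^2\mathcal V)$. So the corresponding space $M'$ of pairs $(L,U)$ is smooth over $S'$, and its local ring at $(L_0,U^{(i)})$ is a domain. The part of its spectrum over $S'\smallsetminus\{0\}$ therefore maps into a single component $M^{(i)}$ of $M$.

Consequently, suppose a one-parameter family in $M_0$ has limit $U^{(i)}$ after a line bubbles off on either side of this node. That family gives an arc in $M'$ over one of the two axes of $S'$, so it lies in $M^{(i)}$.

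**Claim 1: $M^{(i-1)}=M^{(i)}$ for $j<i<j'$.** On block $i$, the permutation $\tau$ fixes all weights occurring in (6), because any letter $b$ on that block has $|a-b|\ge2$. So the corresponding summands $\mathcal V_l$ are trivial. Use formula (6) inside these summands, and add the $\mathcal V_l$ with $l\in B_{i-1}\cap B'_{i-1}$. All summands involved have nonnegative degree, so the result is isotropic, as in Lemma 3.4.

Follow $w$ on earlier blocks and $w'$ on later ones. This gives a family in $M_0$ parametrized by $\gamma\in\mathbb C^*$. Its limit is $U^{(i)}$ as $\gamma\to0$, and $U^{(i-1)}$ as $\gamma\to\infty$.

**Claim 2: $M_{w'}=M^{(j)}$.** Approach $L_0$ within $T_{w'}$ by varying the $j$-th coordinate $L_s$, with $s\to0$. For $l\in B'_j$, the space $H^0(L_s(-lp+lq))$ is one-dimensional for all $s$, by the proof of Lemma 3.2. So it has a generator $f_l(s)$ with $f_l(0)=f_l$. For $s\ne0$, these generators span our subbundle on block $j$. At $s=0$, away from $\infty$, they span the subbundle prescribed by $w$.

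Near $\infty$, put $u=1/z_j$ and choose an equivariant trivialization in which the form is constant. Then
$$u^lf_l(s)=\gamma_0(s)e_l+\gamma_1(s)u\,e_{l-1}+\gamma_2(s)u^2e_{l-2}+\cdots,$$
and $\gamma_0$ is not identically zero. If $l$ is not lowered by $\tau_a$, then $\gamma_0(0)\ne0$. For the lowered residues there are two cases.

* For a middle letter there are two such residues, with coefficients $\gamma_\bullet$ and $\gamma'_\bullet$. Here $\gamma_0,\gamma_0'$ vanish at $s=0$, while $\gamma_1,\gamma_1'$ are units. Isotropy gives $\gamma_0\gamma_1'+\gamma_1\gamma_0'=0$. Blow up the ideal $(u,\gamma_0)$.
* For an end letter there is one such residue. Here $\gamma_0,\gamma_1$ vanish at $s=0$, while $\gamma_2$ is a unit. Isotropy gives $2\gamma_0\gamma_2+\gamma_1^2=0$. Blow up the ideal $(u,\gamma_1)$.

In both cases the family extends as a subbundle over the blowup, and its restriction to the exceptional line is (6). So its limit is $U^{(j)}$.

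The same argument on block $j'$, with $p$ and $q$ exchanged, gives $M_w=M^{(j'-1)}$. Hence $M_w=M_{w'}$, and Proposition 3.1 is proved. ∎

## 5. Attaching a sheet: proof of Proposition 2.2

Let $Y$ be as in Proposition 3.1. Let $R$ be a line with coordinate $v$, involution $\sigma v=-v$, and function $x=v^2$. Form $\widetilde C_0=Y\cup R$ by gluing $p$ to $0$ and $q$ to $\infty$. The quotient $C_0=\widetilde C_0/\sigma$ has arithmetic genus $N+1=g$ and degree $k$ over $\mathbb P^1$.

Choose a coordinate $u$ at $p$ with $x=u^h$. Over a small disc about $x=0$, deform the cover to
$$uv=t,\qquad x=u^h+v^2,\qquad\sigma(u,v)=(-u,-v).$$
Near the boundary of the disc the cover stays unramified, so it glues to the constant family outside. Do the same at $\infty$, **with $t^2$ in place of $t$**. For $t\ne0$ we obtain a tower. We regard this as a family over $S=\operatorname{Spec}\mathbb C[[t]]$, and show that its geometric generic fibre satisfies Proposition 2.2.

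The special fibre is a Beauville cover: the fixed points of $\sigma$ are exactly the nodes, and the branches there are not exchanged. For such a family, the line bundles with canonical norm form two smooth proper families over $S$, distinguished by the parity of $h^0$ [Ba, §§3, 6]. The definitions of $E$, $\mu$ and $K^\pm$, the proof of Lemma 2.1, and the openness arguments of §2 apply unchanged.

### Condition (SZ)

It suffices to check (SZ) on $\widetilde C_0$. A bundle $L$ with canonical norm has degree zero on $R$, and $L_Y=L|_Y$ lies in $P(Y)$. We have an inclusion $E\subset E_Y\oplus E_R$, where $E_Y=x_*L_Y$ and $E_R=x_*\mathcal O_R=\mathcal O\oplus\mathcal O(-1)$. At the generic point this is an orthogonal decomposition.

Let $\varphi\in H^0(\wedge^2E)$ satisfy $\mu(\varphi)=0$. Its component in $\wedge^2E_R=\mathcal O(-1)$ is zero. Near $x=0$, the bundle $E$ has a basis in which all but one element vanish at the node. So the component of $\varphi$ in $\wedge^2E_Y$ defines a section of $\wedge^2\mathcal V$ vanishing at $0$. This section is killed by $\mu$, so it is zero by Proposition 3.1(a).

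Hence, at the generic point, $\varphi=s\wedge1+s'\wedge v$ with $s,s'\in E_Y$. On $E_R$ we have $(1,v)=0$ and $(v,v)=-x\,(1,1)\ne0$. For $y\in E_Y$ it follows that
$$\varphi^2(y)=-(1,1)\big[(s,y)s-x\,(s',y)s'\big].$$
If $\varphi^2=0$, then $s\otimes s=x\,s'\otimes s'$. Since $x$ is not a square in $\mathbb C(x)$, this forces $s=s'=0$. So (SZ) holds, and $K$ is smooth and proper over $S$.

### Condition (G1)

Let $L_Y\in P(Y)$. Riemann–Roch and Serre duality give
$$h^0(L_Y)=h^0(L_Y(-p-q))+1.$$
There are exactly two ways to glue $L_Y$ to $\mathcal O_R$ with canonical norm, and they differ by a sign at one node. Take a section of $L_Y$ that does not vanish at both $p$ and $q$. Its norm is a differential with opposite nonzero residues at the two points. So the section extends over $R$ for exactly one of the two gluings.

The two gluings therefore have $h^0$ equal to $h^0(L_Y(-p-q))$ and $h^0(L_Y(-p-q))+1$. Hence restriction to $Y$ is a bijective morphism from the special fibre of $P$ to $P(Y)$, and it identifies $V^r(\widetilde C_0)$ with $W$.

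Now let $n\ge k-1$. On $\widetilde C_0$, the sections of $L$ vanishing on $R$ span a subsheaf of rank at most $k-2$, as in §3. They have codimension at most one in $H^0(L)$, so $\alpha(L)\le k-1$. At a point as in Proposition 3.1(c), we have $h^0(L)=n$ and $\alpha(L)=k-1$, because the orders $1,\dots,k-2$ are distinct modulo $h$.

These two equalities therefore hold on a dense open subset of each component of $W$ of dimension $N-c$. By Lemma 2.1, each of $K^+$ and $K^-$ is bijective over that subset. So Proposition 3.1(b) gives (G1) on the special fibre, and hence on the geometric generic fibre.

### Condition (G2)

In a given big component of the special fibre of $K$, choose a point over a bundle $L_Y$ as in Proposition 3.1(c). By smoothness it extends to a section of $K\to S$. Let $\mathcal L$ be the resulting line bundle on the family, and let $L$ be its generic fibre. By semicontinuity, $h^0(L)=n$ and $\alpha(L)\ge k-1$. This settles the case $n=k-1$.

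Let $n\ge k$. We must show that $\alpha$ rises to $k$ on the generic fibre. This is where the unequal smoothing parameters are used.

The total space has an $A_1$ singularity at $q$. Resolving it inserts a rational curve $R'$ between $R$ and $Y$, with $R^2=R'^2=-2$ and $R\cdot R'=1$. The bundle $\mathcal L\otimes A^{-1}$ has degree $-2$ on $R$ and degree $0$ on $R'$.

Let $s$ be a section of this bundle that is not divisible by $t$. It vanishes on $R$ and $R'$, so it is nonzero on $Y$. Let $\lambda$ and $\lambda'$ be the multiplicities of $R$ and $R'$ in its divisor. Intersecting that divisor with $R$ and with $R'$ gives
$$-2\ge-2\lambda+\lambda',\qquad 0\ge\lambda-2\lambda'.$$
Hence $3\lambda\ge4$, so $\lambda\ge2$ and $\lambda'\ge1$. Thus $s|_Y$ vanishes to order at least two at $p$, and it vanishes at $q$.

The reductions modulo $t$ of these sections span a space of dimension $h^0(L\otimes A^{-1})$. Since $A|_Y\cong\mathcal O(hp)$ and $b_{k-1}=h+1$, Proposition 3.1(c) gives
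$$h^0(L\otimes A^{-1})\le h^0\big(L_Y(-(h+2)p-q)\big)=r-(k-1)=n-k.$$
So $\alpha(L)=k$. This proves Proposition 2.2, and with it the Theorem. ∎
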